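\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\GP}{G^P_{n,d}}
\newcommand{\GU}{G_{n,d}}
\newcommand{\GC}{G^C_{n,d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}

\title{The random $d$-process is far from uniform for every $d\ge 25$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $d$-process adds random edges to an empty $n$-vertex graph for as long as the maximum degree can be kept at most $d$. A 1999 conjecture of Wormald says that its final graph is contiguous to the uniform random $d$-regular graph. Harangi and M\'arton recently refuted this for $d\ge31$ by counting cycles.

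We show that the conjecture fails for every $d\ge25$, and that in this range the two models can be told apart with exponentially small error probability. The obstruction is a new one: the process creates a small set $S$ of linear size with more than $\frac43|S|$ edges, which the uniform graph does not have. We also show that a substantial part of what the conjecture predicts is true for \emph{every} $d$: the two models have the same asymptotic independence ratio, maximum cut and antiferromagnetic Potts free energies.
\end{abstract}

\section{Introduction}
A simple way to try to build a random $d$-regular graph is to be greedy. The \emph{random $d$-process} begins with $n$ isolated vertices and repeatedly joins a uniformly chosen pair of non-adjacent vertices of degree less than $d$, until no such pair is left. Throughout, $d\ge2$ is fixed and $dn$ is even. We write $\GP$ for the final graph, and $\GU$ for the uniform random $d$-regular graph. Ruci\'nski and Wormald~\cite{RW} proved that $\GP$ is $d$-regular with high probability, so it makes no difference to our results whether one conditions on this event.

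The central question about $\GP$ is how closely it resembles $\GU$. Wormald~\cite[Conjecture~6.3]{W} conjectured that the two are \emph{contiguous}, that is, that they have the same high-probability properties. Molloy, Surya and Warnke~\cite{MSW} showed that the analogous statement fails for every bounded degree sequence that is not nearly regular. They count edges between vertices of low degree, and this separates the models with error probability $e^{-\Theta(n)}$. In the regular case no local frequency of this kind can work, since both graphs converge locally to the $d$-regular tree. Very recently, Harangi and M\'arton~\cite{HM} disproved the conjecture for $d\ge31$. They show that $\GP$ then has a detectable excess of cycles of some growing length, so that the total variation distance between the models tends to one.

In this paper we find a different obstruction. It appears at smaller degrees, and it gives an exponential separation.

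\begin{theorem}[The $d$-process is far from uniform]\label{thm:far}
For every $d\ge25$ there is $c=c(d)>0$ such that $\mathrm d_{\mathrm{TV}}(\GP,\GU)\ge1-e^{-cn}$ for all large $n$. In particular, Wormald's conjecture is false for every $d\ge25$.
\end{theorem}

The failure of contiguity is new for $25\le d\le30$, and the exponential bound is new for all $d\ge25$. The criterion in~\cite{HM} is of Kesten--Stigum type: it requires $(d-1)\varrho^2>1$, where $\varrho$ is the correlation between the values of a test function at the arrival times of two incident edges. At $d=25$ the test function used there gives $(d-1)\varrho^2\approx0.94$. Our argument does not use this criterion. We do not decide the conjecture for $d\le24$.

\subsection{Main result: small dense subgraphs}
Let $e_G(S)$ be the number of edges spanned by $S$ in an $n$-vertex multigraph $G$, and define
\begin{equation}\label{eq:Y}
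\eps_d:=\frac{0.215\,d}{(d-1)^3(d-3)^2}\qquad\text{and}\qquad
Y(G):=\max_{|S|\le\eps_dn}\bigl(3e_G(S)-4|S|\bigr).
\end{equation}
Thus $Y(G)\ge0$, with equality exactly when no set $S$ of at most $\eps_dn$ vertices spans more than $\frac43|S|$ edges.

\begin{theorem}[Discrepancy in the density of small sets]\label{thm:dense}
For every $d\ge25$ there are $\beta,c>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(i)] $\Pr(Y(\GU)=0)=1-o(1)$ and $\Pr(Y(\GU)\ge\beta n)\le e^{-cn}$.
\item[(ii)] $\Pr(Y(\GP)\le2\beta n)\le e^{-cn}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:far} follows at once. One edge changes $Y$ by at most $3$. Hence, under any coupling, with high probability at least $\beta n/3$ edge-changes are needed to make $\GP$ isomorphic to $\GU$. We can also remove the non-regularity assumption from the non-contiguity theorem of~\cite{MSW} when the degrees are not too small; see Appendix~\ref{app:cor}.

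\begin{corollary}\label{cor}
Fix $\Delta$, and let $\mathbf d_n\in\{1,\dots,\Delta\}^n$ be graphic degree sequences with average degree at least $25$. Then the final graph of the process with degree bounds $\mathbf d_n$, conditioned on having degree sequence $\mathbf d_n$, is not contiguous to the uniform random graph with that degree sequence.
\end{corollary}

\subsection{Second result: agreement of extremal parameters}
Contiguity would have transferred the theory of random regular graphs to the process. In view of the linear edit distance, one might now expect the main extremal parameters of the two graphs to differ by $\Theta(n)$. For a large class of parameters this does not happen, whatever the degree.

Following Salez~\cite{S}, we call an isomorphism-invariant function $f$ of finite multigraphs \emph{additive} if it adds over disjoint unions, \emph{$\kappa$-Lipschitz} if $|f(G+uv)-f(G)|\le\kappa$ always holds, and \emph{concave} if
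\[
\sum_{u,v\in V(G)}x_ux_v\bigl(f(G+uv)-f(G)\bigr)\le0\qquad\text{whenever }\sum_vx_v=0 .
\]
Examples are the independence number, the size of a maximum cut or maximum $k$-cut, and the log-partition functions of the antiferromagnetic Ising and Potts models. Let $\GC$ be the $d$-regular configuration multigraph. Salez proved that, for every additive, Lipschitz and concave $f$, both $f(\GC)/n$ and $f(\GU)/n$ converge in probability to a constant $\Psi_d(f)$.

\begin{theorem}[Agreement of concave parameters]\label{thm:same}
Fix $d\ge2$ and an additive, Lipschitz, concave parameter $f$. For every $\eta>0$ there is $c>0$ such that $\Pr\bigl(|f(\GP)-\Psi_d(f)n|\ge\eta n\bigr)\le e^{-cn}$ for all large $n$.
\end{theorem}

For instance, the exact independence ratio that Ding, Sly and Sun~\cite{DSS} found for $\GU$ with $d$ large is also the independence ratio of $\GP$. The same goes for the maximum cut asymptotics of Dembo, Montanari and Sen~\cite{DMS}.

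\subsection{Proof strategy: late vertices}
Vertices that are still unsaturated late in the process can only be joined to each other. Measure time so that an unsaturated vertex gains edges at rate one, and consider the vertices that remain at a time close to $2d$. Their proportion is exponentially small in $d$, but the graph they induce has average degree bounded away from zero. It resembles the uniformly grown random graph~\cite{BJR}, and it has a large $2$-core. In $\GU$, by contrast, a set with $\frac43$ edges per vertex needs of order $n/d^4$ vertices.

To make this work at $d=25$ we use two further steps. First, we thin the late vertices at random so that a prescribed elementary function is \emph{exactly} the survival probability of the associated branching process. This controls the $2$-core from both sides, and reduces all $d\ge25$ to one calculation. The resulting core has at least $1.25$ edges per vertex. Second, we add short paths with both ends in the core, called \emph{ears}, until the density passes $\frac43$. All decimal constants below come from explicit finite sums and elementary integrals.

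For Theorem~\ref{thm:same} we view the process as pairing half-edges at random inside short time windows. Merging all windows gives one configuration model. Splitting them by vertex type gives a disjoint union of configuration models. The interpolation method~\cite{BGT,S} places the process between these two, and they have the same limit.

\section{Relaxed process: main technical result}

\subsection{Definition: the window graph}
We start from the balls-in-bins description of Ruci\'nski and Wormald~\cite{RW2}. Give each vertex $v\in[n]$ an independent rate-one Poisson process. Let $Z_v$ be its $(d+1)$st arrival time, and assign its first $d$ arrival times, in random order, to the $d$ \emph{points} (half-edges) of $v$. Then $Z_v$ has density $z^de^{-z}/d!$, and given $Z_v$ the times of its points are independent and uniform on $[0,Z_v]$.

Let $1/\omega$ be a large integer, and call the intervals $[j\omega,(j+1)\omega)$ \emph{windows}. A point of $v$ is \emph{ordinary} if $Z_v<1/\omega$ and its time is not in the same window as $Z_v$. For small $\omega$, the expected number of other points is at most
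\begin{equation}\label{eq:ordinary}
dn\bigl(\Pr(Z_v\ge1/\omega)+\omega\E Z_v^{-1}\bigr)\le2\omega n .
\end{equation}
A \emph{random pairing} of a set is a uniformly random matching that misses at most one of its elements. The \emph{window graph} $W=W_{n,\omega}$ is the multigraph obtained by taking, independently for each window, a random pairing of the ordinary points with times in that window. The next lemma is proved in Appendix~\ref{app:transfer}.

\begin{lemma}[Comparison with the process]\label{lem:transfer}
Fix $d$, $\kappa$ and $\eta>0$. For every sufficiently small $\omega$ there is $c>0$ such that, for all large $n$ and every $\kappa$-Lipschitz function $f$ of multigraphs on $[n]$,
\[\Pr\bigl(|f(\GP)-\E f(W)|\ge\eta n\bigr)\le e^{-cn}.\]
\end{lemma}

\subsection{Definition: the limiting tree}
Put $D:=d-1$ and $Q(x):=e^{-x}\sum_{j=0}^Dx^j/j!$. Let $\T$ be the rooted $d$-regular tree with the following random marks. The root has a mark $Z$ with density $z^de^{-z}/d!=\frac zd|Q'(z)|$. The edges from a vertex with mark $Z$ to its children have independent times, uniform on $[0,Z]$. A child reached by an edge of time $x$ has a mark with density $|Q'(z)|/Q(x)$ on $[x,\infty)$. This is the local limit of the process found by R\'ath, Sz\H oke and Warnke~\cite{RSW}, in the form given in~\cite[Proposition~2.2]{HM}.

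The tree $\T$ also describes $W$ locally. Give each edge of $W$ the left endpoint of its window as its time, and explore $W$ from a random vertex. The partner of an ordinary point in the window $[x,x+\omega)$ is a uniformly chosen unused ordinary point of that window. As $n\to\infty$, its vertex therefore has a mark with density proportional to $z^de^{-z}\cdot\omega/z$, and so to $|Q'(z)|$, on $[x+\omega,1/\omega)$. The other times at that vertex are independent and uniform. Hence, as $n\to\infty$ and then $\omega\to0$, marked neighbourhoods of fixed radius converge in distribution to those of $\T$. Two random roots give independent limits.

Suppose that the vertices and edges of $\T$ receive labels from a finite set, independently given the marks and times, with probabilities that depend piecewise continuously on their own mark or time. A \emph{factor} is a subgraph $H\subseteq\T$ that is a measurable, isomorphism-equivariant function of the unrooted labelled tree. We write $\sv(H)$ for the probability that the root is in $H$, and $\se(H)$ for half its expected degree in $H$. We call these the \emph{densities} of the vertices and edges of $H$.

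\subsection{Main technical result: a dense factor}

\begin{theorem}[Main technical result]\label{thm:tree}
For every $d\ge25$ there is a factor $H$ with $\sv(H)<\eps_d$ and $3\se(H)>4\sv(H)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dense}(ii)]
The event that the root is in $H$ can be approximated arbitrarily well by an invariant event depending only on the labels within a fixed distance. So we may assume that $H$ is the subgraph induced by such a local rule. Label $W$ in the same way and apply the rule, obtaining a set $S$. As $n\to\infty$ and then $\omega\to0$, the ratios $|S|/n$ and $e_W(S)/n$ converge in probability to $\sv(H)$ and $\se(H)$. With $\beta:=(3\se(H)-4\sv(H))/4$ we thus have $\E Y(W)\ge3\beta n$ for small $\omega$ and large $n$. Now apply Lemma~\ref{lem:transfer} with $f=Y$ and $\eta=\beta$.
\end{proof}

\section{Core construction}
In this section we prove Theorem~\ref{thm:tree}, assuming four lemmas whose proofs are in Section~\ref{sec:deferred}. Here and in that section $D\ge24$.

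\subsection{Preliminaries: heights}
Let $\delta:=Q(2D+8)$. The \emph{height} of a mark or time $x$ is $\log(\delta/Q(x))\in[\log\delta,\infty)$, and $z(y)$ denotes the value with height $y$. In these coordinates $\T$ has the following description.
\begin{itemize}
\item The height of the root has density $\delta e^{-y}z(y)/d$.
\item Each edge from a vertex of height $y$ to a child has a height $u$ with density $z'(u)/z(y)$ on $[\log\delta,y]$.
\item A child reached by an edge of height $u$ has a height $y'$ with density $e^{u-y'}$ on $[u,\infty)$.
\end{itemize}
Define
\[
\alpha(u):=1.713-0.0357\max\{u,-4.5\}\qquad\text{and}\qquad \ell(y):=y/2-\log0.72 .
\]
The first lemma gives bounds that do not depend on $d$.

\begin{lemma}[Uniform estimates]\label{lem:est}
We have $\log\delta<-13.6$ and $0.672\,\delta<\eps_d$. Moreover:
\begin{enumerate}
\item[(a)] $z'(y)\ge\alpha(y)$ for $\log\delta<y\le10$, and $z'(y)\le2$ for $y\ge0$;
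\item[(b)] $z(y)/D\le2.3334+0.0714y$ for $-4.5\le y\le0$;
\item[(c)] $z(y)/(D+\ell(y)/2)\le(56+1.7136y)/(24+\ell(y)/2)$ for $0\le y\le10$.
\end{enumerate}
\end{lemma}

For $0\le x\le7$ we use the abbreviations $\xi:=\min\{x,4\}$ and $g(x):=1.748+0.03\xi$. Part~(a) gives
\begin{equation}\label{eq:g}
\int_{\log\delta}^{-x}z'(u)e^u\dd u\ \ge\ \int_{-13.6}^{-x}\alpha(u)e^u\dd u\ \ge\ g(x)e^{-x}\qquad(0\le x\le7).
\end{equation}
Indeed, for $x\le4.5$ the middle integral times $e^x$ is the concave function $1.7487+0.0357(x-e^{x-4.5})-1.87365e^{x-13.6}$, so it suffices to check $x=0,4,4.5$. For $4.5\le x\le 7$ this product is $1.87365(1-e^{x-13.6})>1.868$.

\subsection{Definition: thinning and the core}
We \emph{retain} each edge of height $u$ independently with probability $r(u)$. For $u>10$ let $r(u)=1$, and for $0\le u\le10$ let $r(u)=\alpha(u)/z'(u)$. For $u<0$ let $r(u)$ be the constant for which $\int_{\log\delta}^0r(u)z'(u)e^u\dd u=1.748$. These are probabilities by Lemma~\ref{lem:est}(a) and~\eqref{eq:g}.

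For a function $h$ of the height with values in $[0,1]$, put
\[
\bar h(u):=\int_u^\infty e^{u-y}h(y)\dd y\qquad\text{and}\qquad m_h(y):=\int_{\log\delta}^yr(u)z'(u)\bar h(u)\dd u .
\]
Suppose that the subtree below a vertex of height $y'$ has some property with probability $h(y')$. Then $m_h(y)/z(y)$ is the probability that a given edge from a vertex of height $y$ to a child is retained and leads to a subtree with that property. Our prescribed survival probability is
\[
q(y):=\begin{cases}1-0.72e^{-\min\{y,10\}/2}&\text{if }y\ge0,\\0&\text{if }y<0,\end{cases}
\]
and we write $m:=m_q$ and $p:=m/z$.

\begin{lemma}[Room for thinning]\label{lem:sub}
For all $y\ge0$ we have $(1-p(y))^D\le1-q(y)$.
\end{lemma}

We may therefore \emph{retain} each vertex of height $y\ge0$ independently with probability
\[k(y):=\frac{q(y)}{1-(1-p(y))^D}.\]
Vertices of negative height are not retained; there we set $k=0$. A path is \emph{retained} if all its vertices and edges are. The \emph{core} $C$ is the union of all doubly infinite retained paths.

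\subsection{Key lemmas: densities of the core and of its ears}

\begin{lemma}[Density of the core]\label{lem:core}
We have $\sv(C)\le0.5047\,\delta$ and $2\se(C)\ge1.2639\,\delta$.
\end{lemma}

\begin{lemma}[Supply of ears]\label{lem:ears}
There is a factor vertex set $C_0\subseteq V(C)$ with the following properties. Let $i(w)$ be the number of neighbours of $w$ in $C_0$. Let $N$ be the set of vertices $w$ of negative height with $i(w)\ge1$. Let $M$ be the set of retained vertices outside $C_0$ that are in $C$ or adjacent to $C$. Then, writing $o$ for the root,
\begin{enumerate}
\item[(a)] $\E\bigl[(3i(o)-4)_+\mathbf 1_{\{o\in N\}}\bigr]\ge0.0528\,\delta$;
\item[(b)] the edges that join $N$ to $N\cup M$ have density at least $0.072\,\delta$.
\end{enumerate}
\end{lemma}

\subsection{Adding ears: proof of Theorem~\ref{thm:tree}}
\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We start with $C$, for which $3\se-4\sv\ge-0.123\,\delta$ by Lemma~\ref{lem:core}, and enlarge it in two rounds.

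In the first round we select each $w\in N$ with $i(w)\ge2$ independently with a fixed probability, and add it together with its edges to $C_0$. Such a vertex contributes $3i(w)-4\ge2$ to $3\se-4\sv$. By Lemma~\ref{lem:ears}(a) we can choose the probability so that $3\se-4\sv$ increases by exactly $0.0528\,\delta$. The vertex density then increases by at most $0.0264\,\delta$.

In the second round we select edges between $N$ and $N\cup M$ independently, so that their density is exactly $0.0703\,\delta$. None of them is present yet. We add these edges and their missing endpoints. For each new vertex we also add one \emph{anchor} edge, which leads to $C_0$ if the vertex is in $N$ and to $C$ if it is in $M$. The anchors are distinct from each other, from the selected edges, and from the edges already present. If the new vertices have density $\nu$, then $\nu\le2\cdot0.0703\,\delta$, and $3\se-4\sv$ increases by
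\[3(0.0703\,\delta+\nu)-4\nu\ge0.0703\,\delta .\]
The resulting factor $H$ satisfies
\begin{align*}
3\se(H)-4\sv(H)&\ge(-0.123+0.0528+0.0703)\,\delta>0,\\
\sv(H)&\le(0.5047+0.0264+0.1406)\,\delta<0.672\,\delta<\eps_d.\qedhere
\end{align*}
\end{proof}

\section{Density estimates: deferred proofs}\label{sec:deferred}

\subsection{Reduction to $d=25$: proof of Lemma~\ref{lem:est}}
\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $R_D(x):=Q(x)/|Q'(x)|=\sum_{j=0}^D(D)_jx^{-j}$, where $(D)_j$ is the falling factorial. This function is decreasing and convex, and $R_D'=(1-D/x)R_D-1$. Since $z'=R_D(z)$, the function $z$ is concave. Hence $z(y)\le2D+8+\rho_Dy$, where $\rho_D:=R_D(2D+8)$. Direct summation gives
\[\rho:=\rho_{24}=1.713513\ldots\qquad\text{and}\qquad \rho R_{24}'(56)=\rho(4\rho/7-1)=-0.035726\ldots\]
Comparing the sums term by term, we get $\rho\le\rho_D\le2-8/(D+8)$. This shows that $z'\le2$ on $[0,\infty)$, and also that $\rho_D\le\rho+0.045(D-24)$. Consequently
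\[z(y)\le56+\rho y+(2+0.045y_+)(D-24).\]
Suppose that either $a=0$ and $-4.5\le y\le10$, or $a=\ell(y)/2$ and $0\le y\le10$. In both cases $2+0.045y_+\le(56+\rho y)/(24+a)$, and so
\[\frac{z(y)}{D+a}\le\frac{56+\rho y}{24+a}.\]
This proves (b) and (c). As $(D)_j/D^j$ increases with $D$, for $-4.5\le y\le10$ we also obtain
\[z'(y)\ge R_{24}\bigl(24z(y)/D\bigr)\ge R_{24}(56+\rho y)\ge\rho+\rho R_{24}'(56)y\ge\alpha(y).\]
The rest of (a) holds because $z'$ is decreasing.

Finally, $\delta=\rho_De^{-t}t^D/D!$ with $t=2D+8$. For $D=24$ this is $1.1945\ldots\cdot10^{-6}$, while $\eps_{25}=8.033\ldots\cdot10^{-7}$, so both claims about $\delta$ hold. Increasing $D$ by one multiplies $e^{-t}t^D/D!$ by at most $se^{2/s-2}\le0.745$, where $s=t/D\in[2,7/3]$. Since $\rho_D/\rho\le1.027^{D-24}$, the value of $\delta$ is at most $0.77^{D-24}$ times its value at $D=24$. On the other hand $\eps_{d+1}/\eps_d\ge(24/25)^3(22/23)^2>0.8$.
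\end{proof}

\subsection{Room for thinning: proof of Lemma~\ref{lem:sub}}
\begin{proof}[Proof of Lemma~\ref{lem:sub}]
We have $\bar q(u)=1-0.48e^{-u/2}-0.24e^{u-15}$ for $0\le u\le10$, and $\bar q(u)=\bar q(0)e^u$ for $u<0$. Set
\begin{align}
m_0(y)&:=1.748\cdot0.52+\int_0^y\alpha(u)\bigl(1-0.48e^{-u/2}\bigr)\dd u\label{eq:m0}\\
&\phantom{:}=-0.666976+1.713y-0.01785y^2+(1.575936-0.034272y)e^{-y/2}.\notag
\end{align}
By the definition of $r$,
\begin{equation}\label{eq:m}
m_0(y)-0.42e^{y-15}\le m(y)\le m_0(y)\qquad(0\le y\le10).
\end{equation}
On $[0,10]$ we have $1-q=e^{-\ell}$, so we must show that $m\ge z(1-e^{-\ell/D})$. In view of $1-e^{-x}\le x/(1+x/2)$ and Lemma~\ref{lem:est}(c), it is enough that
\[\phi(y):=m_0(y)-0.42e^{y-15}-\frac{(56+1.7136y)\ell(y)}{24+\ell(y)/2}\]
is positive on $[0,10]$. Differentiating gives $\phi'''(y)\le0.0015-0.179e^{-y/2}-0.42e^{y-15}<0$ there, so $\phi$ is first convex and then concave. Moreover
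\[\phi(1.2)=0.00180\ldots,\qquad\phi'(1.2)=0.00111\ldots,\qquad\phi''(1.2)>0.1,\qquad\phi(10)>0.06 .\]
On the convex part, $\phi$ lies above its tangent at $1.2$, which is positive on $[0,\infty)$. On the concave part, $\phi$ is positive at both ends.

For $y\ge10$ we have $m(y)=m(10)+q(10)(z(y)-z(10))$ and $m(10)\le q(10)z(10)$. Hence $p(y)\ge p(10)$, while $q(y)=q(10)$.
\end{proof}

\subsection{The core: proof of Lemma~\ref{lem:core}}
\begin{proof}[Proof of Lemma~\ref{lem:core}]
Call a non-root vertex \emph{alive} if an infinite retained path starts at it and moves away from the root. A \emph{live child} is a child that is alive and is reached by a retained edge. Let $q^*(y)$ be the probability that a vertex of height $y$ is alive. We first show that $q^*=q$.

Let $F(x):=1-(1-x)^D$ and $\Phi h:=k\cdot F(m_h/z)$. Then $\Phi$ is monotone, $\Phi q=q$, and $q^*=\lim_j\Phi^j1$ is the largest fixed point of $\Phi$. Thus $\theta:=\inf_{y\ge0}q(y)/q^*(y)$ lies in $[0.28,1]$. For $y\ge0$, Lemma~\ref{lem:sub} gives $m_{q^*}/z\ge p\ge0.28/D$. If $\theta<1$, then by strict concavity there is $\theta'>\theta$ with $F(\theta x)\ge\theta'F(x)$ on $[0.28/D,1]$. This yields $q=\Phi q\ge\Phi(\theta q^*)\ge\theta'q^*$, a contradiction.

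It follows that each child of a vertex of height $y$ is live with probability $p(y)$, independently. The root is in $C$ exactly when it is retained and has at least two live children, and their number is then its degree in $C$. Therefore
\begin{equation}\label{eq:core}
\frac{2\se(C)}\delta=\int_0^\infty e^{-y}\,\frac zd\cdot k\cdot dp\,F(p)\dd y=\int_0^\infty e^{-y}mq\dd y,
\qquad
\frac{\sv(C)}\delta=\int_0^\infty e^{-y}\frac{mq}{K(p)}\dd y,
\end{equation}
where $K(p)$ is the mean of $\Bin(d,p)$ conditioned on being at least $2$. With $s=(1-p)^D$ we have
\[\frac1{K(p)}=\frac1{1-s}\Bigl(\frac1{D+1}\sum_{j=0}^Ds^{j/D}-s\Bigr).\]
Since $K$ is increasing, Lemma~\ref{lem:sub} allows us to replace $s$ by $1-q$ in an upper bound. Furthermore, the average of the $s^{j/D}$ does not increase with $D$. To see this, apply convexity to the identity $\frac j{D+1}=\frac j{D+1}\cdot\frac{j-1}D+\frac{D+1-j}{D+1}\cdot\frac jD$ and sum over $0\le j\le D+1$. Hence
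\begin{equation}\label{eq:v}
\frac{\sv(C)}\delta\le\int_0^\infty e^{-y}m\,\Bigl(\frac1{25}\sum_{j=0}^{24}(1-q)^{j/24}-(1-q)\Bigr)\dd y .
\end{equation}

We now replace $m$ by $m_0$ and $1-q$ by $e^{-\ell}$. In the directions that we need, this costs less than $2\cdot10^{-4}$. For the edges, the loss on $[0,10]$ is below $2\cdot10^{-6}$ by~\eqref{eq:m}. For $y>10$ we have $mq\ge14.6$ and $m_0\le14.69+1.36(y-10)$, so the loss there is below $7\cdot10^{-5}$. For the vertices, $m\le m_0$ on $[0,10]$. For $y>10$ we have $m\le14.69+2(y-10)$ and the bracket in~\eqref{eq:v} is below $0.2$. So this range contributes less than $1.6\cdot10^{-4}$ before the replacement, and a positive amount after it.

By~\eqref{eq:m0} and integration by parts, with $L(x):=1.713/x-0.0357/x^2$,
\[
J(a):=\int_0^\infty e^{-y-a\ell(y)}m_0(y)\dd y=\frac{0.72^a}{1+a/2}\Bigl(0.90896+L\bigl(1+\tfrac a2\bigr)-0.48L\bigl(\tfrac32+\tfrac a2\bigr)\Bigr).
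\]
To five decimal places, $J(0)=2.04572$, $J(1)=0.78156$ and $\frac1{25}\sum_{j=0}^{24}J(j/24)=1.28600$. Thus $2\se(C)/\delta\ge1.2641-0.0002$ and $\sv(C)/\delta\le0.5045+0.0002$.
\end{proof}

\subsection{Ears: proof of Lemma~\ref{lem:ears}}
\begin{proof}[Proof of Lemma~\ref{lem:ears}]
Call a non-root vertex \emph{strong} if it is retained and has at least two live children. Strong vertices are in $C$. If the parent of a vertex has negative height, then that vertex is in $C$ only if it is strong.

An alive vertex of height $y$ is strong with probability $1-Ds(s^{-1/D}-1)/(1-s)$, where $s=(1-p(y))^D$. This expression is the probability that $\Bin(D,p)\ge2$ given that $\Bin(D,p)\ge1$, so it decreases with $s$. For fixed $s$ it increases with $D$. Hence a vertex of height $y\ge0$ is strong with probability at least
\[b(y):=1+23(1-q(y))-24(1-q(y))^{23/24},\]
and $b/q$ is nondecreasing. Up to an error below $10^{-5}$, which comes from $y>10$,
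\[\int_0^\infty e^{-y}b(y)\dd y=12.04-\tfrac{1152}{71}\cdot0.72^{23/24}=0.19674\ldots\]
Put $\sigma_0:=0.1967$ and $\gamma:=\bar q(0)\le0.52$. An edge of height $u<0$ then leads to an alive child with probability $\gamma e^u$, and to a strong child with probability $\sigma e^u$, where $\sigma\ge\sigma_0$ is a constant. Let $C_0$ contain each vertex of $C$ independently with probability $\sigma_0/\sigma$.

The height of a live child is a mixture of laws with density proportional to $e^{-y}q(y)$ on half-lines $[u,\infty)$ with $u\ge0$. Since $b/q$ is nondecreasing, a live child is strong with probability at least $\sigma_0/\gamma$, whatever the height of its parent. An alive vertex that is not strong has exactly one live child, and is adjacent to $C$ if that child is strong. So an edge of height $u$ from a vertex of negative height to a child leads to $C_0$ with probability $\sigma_0e^u$, and to $M$ with probability at least
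\[\bigl(\sigma-\sigma_0+(\gamma-\sigma)\sigma_0/\gamma\bigr)e^u\ge\sigma_0(1-\sigma_0/\gamma)e^u\ge0.1222e^u .\]

Now consider a vertex of height $-x$, where $0<x\le7$, and write $z=z(-x)$. Let $p_0$ and $p_1$ be the probabilities that a given child of it is in $C_0$ and in $M$, respectively. Different children behave independently, because the vertex itself is not retained. By~\eqref{eq:g} and Lemma~\ref{lem:est}(b),
\begin{equation}\label{eq:p01}
zp_0\ge0.1967g(x)e^{-x},\qquad zp_1\ge0.1222g(x)e^{-x},\qquad Dp_0\ge\mu:=(0.1473+0.007\xi)e^{-x}.
\end{equation}
With $h(x):=0.1364+0.0096\xi$, we have
\begin{equation}\label{eq:chords}
\mu-\mu^2/6\ge(0.1436+0.0079\xi)e^{-x}\qquad\text{and}\qquad1-(1-p_0)^D\ge\mu-\mu^2/2\ge h(x)e^{-x}.
\end{equation}
It suffices to check these at $x=0$ and $x=4$, because $e^x\mu^2$ is convex on $[0,4]$ and decreasing afterwards.

For (a), note that $(3i-4)_+\ge2\binom i2-\binom i3$ for all integers $i\ge0$. By convexity, the ratio $\E(3\Bin(d,p_0)-4)_+/(dp_0)$ is nondecreasing in $p_0$. It is therefore at least $\mu-\mu^2/6$. Integrating against the density $\delta e^xz/d$ of the root, we see that the expectation in (a) is at least
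\[0.1967\,\delta\int_0^7g(x)(0.1436+0.0079\xi)e^{-x}\dd x\ge0.1967\cdot0.2689\,\delta>0.0528\,\delta .\]

For (b), a root of height $-x$ is the $N$-end of $dp_1(1-(1-p_0)^D)$ edges between $N$ and $M$ in expectation. By~\eqref{eq:p01} and~\eqref{eq:chords}, these edges have density at least
\[0.1222\,\delta\int_0^7g(x)h(x)e^{-x}\dd x\ge0.1222\cdot0.2591\,\delta>0.0316\,\delta .\]
We count each edge inside $N$ at its lower endpoint. By~\eqref{eq:g}, the height $-x'$ of a given child of a root of height $-x$ has density at least $g(x)e^{x'-x}/z$ for $0<x'<x$. That child has a child in $C_0$ with probability at least $h(x')e^{-x'}$. Independently, another child of the root is in $C_0$ with probability at least $h(x)e^{-x}$. So the edges inside $N$ have density at least
\[\delta\int_0^7g(x)h(x)e^{-x}\int_0^xh(x')\dd x'\dd x>0.0404\,\delta ,\]
where the ranges $x\le4$ and $x\ge4$ contribute $0.0361\ldots$ and $0.0043\ldots$ to the double integral. Adding the last two bounds proves (b).
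\end{proof}

\section{Interpolation: proof of Theorem~\ref{thm:same}}
In this section $d\ge2$ is arbitrary and $f$ is additive, $\kappa$-Lipschitz and concave. We use the following fact here and in the appendix.

\begin{observation}\label{obs}
Let $P\subseteq P'$ be sets of points. Suppose that a random matching on $P$ has a law invariant under all permutations of $P$, and misses at most $j$ points. Then it can be coupled with a random pairing of $P'$ so that the two differ in $O(j+|P'\setminus P|)$ pairs.
\end{observation}
\begin{proof}
Completing an invariant matching uniformly at random gives a random pairing of $P$. Apply this to the given matching, and to the restriction to $P$ of a random pairing of $P'$.
\end{proof}

The next lemma is the interpolation inequality of Salez~\cite{S}, which builds on~\cite{BGT}. We need it in the presence of a fixed background graph, so we repeat the argument.

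\begin{lemma}[Merging two pairings]\label{lem:merge}
Let $G$ be a multigraph on $[n]$, and let $A$ and $B$ be disjoint sets of points. If $M_A$, $M_B$ and $M_{A\cup B}$ are independent random pairings of $A$, $B$ and $A\cup B$, then
\[\E f(G+M_A+M_B)\le\E f(G+M_{A\cup B})+O(n^{2/3}),\]
where the implicit constant depends only on $d$ and $\kappa$.
\end{lemma}
\begin{proof}
Let $F(a,b,c)$ be the mean of $f$ after adding to $G$ a uniformly random matching with $a$ pairs in $A$, $b$ pairs in $B$ and $c$ pairs between $A$ and $B$. Adding a uniformly random free pair of a given kind keeps the matching uniform. So $F$ changes by at most $\kappa$ when one argument changes by one.

Put $r:=\lceil n^{2/3}\rceil$, and suppose that the type $(a,b,c)$ leaves at least $r$ free points on each side. Apply concavity to the difference between the laws of the vertex of a random free point of $A$ and of $B$. Two independent free points on one side coincide with probability at most $1/r$, so we get
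\begin{equation}\label{eq:step}
F(a+1,b,c)+F(a,b+1,c)\le2F(a,b,c+1)+4\kappa/r .
\end{equation}

By Observation~\ref{obs} we may assume that $|A|,|B|\ge3r$. Condition on the type of $M_{A\cup B}$, and lower its entries by $O(r)$ in total so that each side has at least $3r$ free points. Now repeatedly lower $c$ by one and raise either $a$ or $b$ by one, according to a fair coin. On each side the number of free points performs a simple random walk. Stop when $c=0$, or earlier if this walk has moved by $r$. By Kolmogorov's inequality, the earlier stop has probability $O(n/r^2)$. By~\eqref{eq:step}, the at most $dn$ steps increase the mean of $F$ by at most $O(n/r)$ in total. The final value of $F$ is within $O(r)$ of $\E f(G+M_A+M_B)$ if $c=0$, and within $O(n)$ otherwise. The total error is $O(r+n/r+n^2/r^2)=O(n^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
By Lemma~\ref{lem:transfer} it suffices to show that $\E f(W)=\Psi_d(f)n+O(\omega n)+o(n)$, with an implicit constant that does not depend on $\omega$.

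For the upper bound, condition on all marks and times, and merge the at most $\omega^{-2}$ windows one by one using Lemma~\ref{lem:merge}. The result is a random pairing of all ordinary points. By Observation~\ref{obs} and~\eqref{eq:ordinary},
\[\E f(W)\le\E f(\GC)+O(\omega n)+o(n).\]

For the lower bound, partition the vertices into classes
\[V_j:=\bigl\{v:\ \min\{\lfloor Z_v/\omega\rfloor,\omega^{-2}\}=j\bigr\},\qquad0\le j\le\omega^{-2}.\]
Define $W'$ like $W$, but with a separate random pairing for each window and each class. Lemma~\ref{lem:merge} gives $\E f(W')\le\E f(W)+o(n)$. Now condition only on the marks and on which points are ordinary. The ordinary points of $V_j$ then fall independently and uniformly into the first $j$ windows. Hence the matching that $W'$ puts on them is invariant under permutations, and it misses at most $j$ of them. By Observation~\ref{obs} and~\eqref{eq:ordinary}, we can turn $W'$ into a disjoint union of $d$-regular configuration models on the classes by changing $O(\omega n)+o(n)$ edges in expectation. (If $d|V_j|$ is odd, we isolate one vertex of $V_j$.) There are boundedly many classes, so additivity and the theorem of Salez give
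\[\E f(W')=\sum_j\Psi_d(f)\,\E|V_j|+O(\omega n)+o(n)=\Psi_d(f)n+O(\omega n)+o(n).\qedhere\]
\end{proof}

\section{Epilogue: the remaining degrees}
We do not expect $25$ to be the least degree at which Wormald's conjecture fails. Our construction discards the thinned vertices and all ears with more than two inner vertices. It also uses only the existence of a dense set, and not the number of such sets. Finding that least degree is the main remaining problem. Theorem~\ref{thm:dense} shows that a solution has to take account of very rare vertices: for $d=25$, our witness contains fewer than one vertex in a million.

There is also an algorithmic question. The set in Theorem~\ref{thm:dense} is a certificate that can be checked in linear time, but we found it from the hidden history of the process. Can $G^P_{n,25}$ be distinguished from $G_{n,25}$ in polynomial time, with error probability tending to zero?

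\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:dense}(i): small sets in the uniform model}\label{app:uniform}
We show that $Y(\GC)=0$ with high probability. This gives $\E Y(\GC)=o(n)$. A switching of two pairs changes $Y$ by at most $6$, so the bounded differences inequality for pairings~\cite[Theorem~2.19]{W} then gives $\Pr(Y(\GC)\ge\beta n)\le e^{-\Omega(n)}$ for each fixed $\beta>0$. Both statements transfer to $\GU$, because $\GC$ is simple with probability bounded away from zero.

If $Y(\GC)>0$, take a minimal subgraph $H$ with $v(H)\le\eps_dn$ and $3e(H)>4v(H)$. By minimality, $H$ has minimum degree at least $2$ and no component that is a cycle. It has no path of three vertices of degree $2$, since deleting them and their four edges preserves $3e-4v$. So $H$ arises from a multigraph of minimum degree at least $3$ by subdividing each edge at most twice. Say that this multigraph has $h$ vertices and $m=h+k$ edges, and that there are $s$ subdividing vertices. Minimality also gives
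\[h+s<3k\le h+s+3,\qquad\text{so that}\qquad1\le k\le\eps_dn/3+1 .\]

We bound the expected number of such subgraphs, using the constants
\[\lambda:=1.2,\quad x:=0.55,\quad\theta:=0.592,\quad A:=e^\lambda-1-\lambda-\lambda^2/2,\quad B:=1+x+x^2 .\]
The $h$ vertices can be chosen in at most $(en/h)^h$ ways. Since $\binom dj\le(d)_3(d-3)^{j-3}/j!$ for $j\ge3$, their $2m$ points can be chosen in at most $(d)_3^h(d-3)^{2m-3h}A^h\lambda^{-2m}$ ways. These points have at most $2(2m/e)^m$ pairings. There are at most $B^mx^{-s}$ ways to decide how often each edge is subdivided, and at most $(nd(d-1))^s$ choices for the subdividing vertices and their points. As $m+s<4k$, for large $n$ the resulting $m+s$ pairs are all present with probability at most $(dn)^{-m-s}(1+10^{-5})^k$.

We multiply these bounds and use $m^m/h^h\le k^k\theta^{-h}(1-\theta)^{-k}$. The expected number is then at most
\[
2\left[(1+10^{-5})\frac{2B}{e\lambda^2(1-\theta)}\cdot\frac{(d-3)^2}d\cdot\frac kn\right]^k
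\left[\frac{2ABx}{\theta\lambda^2}\cdot\frac{d-2}{d-3}\right]^h
\left[\frac{d-1}x\right]^{h+s}.
\]
The second bracket is less than $1$ for $d\ge25$, since $\frac{23}{22}\cdot2ABx/\lambda^2=0.59194\ldots$ Also $2B/(e\lambda^2(1-\theta)x^3)=13.943\ldots$ Using $h+s<3k$ and~\eqref{eq:Y}, the expected number is at most
\[2\Bigl(13.945\cdot0.215\cdot\frac k{\eps_dn}\Bigr)^k .\]
This tends to zero for each fixed $k$, and for large $n$ it is at most $2\cdot0.9995^k$ throughout the range of $k$. Each $k$ allows $O(k)$ choices of $(h,s)$, so the total is $o(1)$ by dominated convergence.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}: transfer to the process}\label{app:transfer}
First, $f(W)$ is concentrated. Given the marks and times, a switching inside one window changes $f(W)$ by at most $4\kappa$. By Observation~\ref{obs}, changing the mark and times of one vertex changes the conditional mean of $f(W)$ by $O(d\kappa)$. Two applications of the bounded differences inequality give
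\[\Pr\bigl(|f(W)-\E f(W)|\ge\eta n/3\bigr)\le e^{-\Omega(n)}.\]

Second, sort all $dn$ points by time, and pair the first with the second, the third with the fourth, and so on. Call the resulting multigraph $B$. Condition on the marks, on which points are ordinary, on the window of each ordinary point, on the times of the other points, and on the unlabelled set of times of the ordinary points. In each window, the ordinary points are then assigned to their times by an independent uniform bijection. So the pairs of $B$ that consist of two ordinary points of one window form a uniform matching of a given size. Completing these matchings at random produces $W$. Under this coupling, \eqref{eq:ordinary} and Hoeffding's inequality show that $B$ and $W$ differ in $O(\omega n)$ edges with probability $1-e^{-\Omega(n)}$. Let $B'$ consist of the first $i_0:=\lfloor(1-\omega)dn/2\rfloor$ edges of $B$. For small $\omega$ we obtain
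\begin{equation}\label{eq:B}
\Pr\bigl(|f(B')-\E f(W)|\ge2\eta n/3\bigr)\le e^{-\Omega(n)}.
\end{equation}

Third, we compare $B'$ with the process step by step, as in the appendix of~\cite{MSW}. Consider a possible history of $i<i_0$ steps of the process. It leaves $\Gamma\ge(dn-2i)/d\ge\omega n$ vertices of degree less than $d$, and at least $\Gamma(\Gamma-d)/2$ available pairs. In particular the process has not stopped. In $B$, each successive point belongs to a uniformly random vertex that has had fewer than $d$ points so far, because Poisson processes are memoryless. Given the same history, each available pair is therefore the next edge of $B$ with probability at least $2/\Gamma^2$. It follows that any history of $i_0$ steps is at most $(1-d/(\omega n))^{-i_0}=O(1)$ times as likely in the process as in $B$. So~\eqref{eq:B} also holds for the graph of the process after $i_0$ steps. The remaining steps change $f$ by at most $\kappa(\omega dn/2+1)$, which is less than $\eta n/3$ for small $\omega$.\qed

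\subsection{Proof of Corollary~\ref{cor}: general degree sequences}\label{app:cor}
Pass to a subsequence along which the proportion of vertices of each degree converges. If none of the limits equals one, the claim is~\cite[Theorem~1]{MSW}. Otherwise all but $o(n)$ vertices have the same degree $d$, and $d\ge25$. By Observation~\ref{obs}, the configuration model for $\mathbf d_n$ can be coupled with a $d$-regular one so that they differ in $o(n)$ edges. Appendix~\ref{app:uniform} then shows that the uniform graph has $Y=o(n)$ with high probability.

For the process, give each vertex as many points as its degree bound, and declare that the points of the $o(n)$ exceptional vertices are not ordinary. The local limit of $W$ is unchanged. The proof of Lemma~\ref{lem:transfer} also goes through, with $dn$ replaced by the degree sum and with $d$ replaced by $\Delta$ in the bounds on $\Gamma$ and on the number of available pairs. Hence $Y\ge2\beta n$ with high probability. This survives conditioning on the process reaching the degree sequence $\mathbf d_n$, since that event has probability bounded away from zero~\cite[Appendix~A.3]{MSW}.\qed

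\end{document}
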